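\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{klemma}[theorem]{\sc Key-Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hot}{\mathrm{Hot}}
\newcommand{\Coh}{{\mathscr{C}oh}}
\newcommand{\sotimes}{\overset{\sim}{\otimes}}

\title{\sc A direct computation of the homotopy type\\ of the twisted tensor product of dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
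Shoikhet proved that, for cofibrant small dg categories $C,D$ over a field, the twisted tensor product $C\sotimes D$ is cofibrant and has the homotopy type of $C\otimes D$. We give a short elementary proof. After a triangular change of basis, each complex of morphisms of $C\sotimes D$ becomes the direct sum of the corresponding complex of $C\otimes D$ and a contractible complex. Cofibrancy plays no role in this computation, so the projection $C\sotimes D\to C\otimes D$ is a quasi-equivalence for all $C$ and $D$.}
\end{center}}

\section*{\sc Introduction}

\subsection{}
The {\it twisted tensor product} $C\sotimes D$ of small dg categories over a field $\k$ was introduced by Shoikhet [Sh1] as a dg analogue of the Gray product of 2-categories. In it, a morphism $f$ of $C$ and a morphism $g$ of $D$ commute up to a homotopy $\varepsilon(f;[g])$, and there are higher homotopies $\varepsilon(f;[g_n|\dots|g_1])$. The functor $-\sotimes D$ is left adjoint to $\Coh_\dg(D,-)$, the dg category of dg functors and coherent natural transformations. Sending all the homotopies to zero gives a dg functor
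$$
p\colon C\sotimes D\to C\otimes D.
$$

The main theorem of [Sh1] (Theorems 0.2 and 2.4 there) concerns $C,D$ which are cofibrant in Tabuada's model structure. It says that $C\sotimes D$ is then cofibrant, and is isomorphic to $C\otimes D$ in the homotopy category $\Hot$. We prove it in a stronger form.

\begin{theorem}\label{intro}
Let $C,D$ be any small dg categories over $\k$. Then $p$ is a quasi-equivalence. If $C$ and $D$ are cofibrant, so is $C\sotimes D$.
\end{theorem}

\subsection{}
The idea can be seen when $C$ and $D$ are each generated by one closed arrow between two distinct objects, $f$ and $g$ respectively. The complex of morphisms along the diagonal of the square has the basis $fg$, $e=\varepsilon(f;[g])$, $gf$. Replacing $gf$ by $de$ splits it into the line spanned by $fg$ and the contractible complex spanned by $e$ and $de$.

The same replacement works in general. We write down a basis of words for $C\sotimes D$. In each word we replace every factor $g\,\varepsilon(f;[g_n|\dots|g_1])$ by $d\varepsilon(f;[g|g_n|\dots|g_1])$, of which it is the leading term. For dg algebras, the outcome is an isomorphism of complexes
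\begin{equation}\label{split}
C\otimes T(V\oplus dV)\otimes D\ \xrightarrow{\ \simeq\ }\ C\sotimes D,
\end{equation}
where $V$ is spanned by the homotopies and $T$ is the tensor algebra. Since $V\oplus dV$ is contractible, the first assertion follows. The second one is a short lifting argument.

\begin{remark}
In [Sh1, Sect.~2.1] it is asserted, without an argument or an example, that $C\sotimes D$ and $C\otimes D$ are not quasi-equivalent in general. In [Sh1, Sect.~2.3] the general homotopy type is left open. Theorem \ref{intro} corrects the assertion and answers the question. Thus $\sotimes$ behaves like the Gray product, which is always weakly equivalent to the cartesian one [L].
\end{remark}

\subsection{}
\subsubsection{}
The proof in [Sh1] compares the functors corepresented by the two products on $\Hot$. It uses To\"en's theorem on the internal Hom [To], Faonte's description of this Hom by $A_\infty$ functors [Fa], and a long computation showing that $\Coh_\dg(D,-)$ takes Tabuada's path object to a path object. We need none of these, and we use no cell decompositions or spectral sequences. The existence of the internal Hom over a field and the statement on path objects become formal consequences (Corollary \ref{cor}). Other approaches to the internal Hom can be found in [COS], [HL].

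\subsubsection{}
The closest earlier argument is Shoikhet's direct proof in [Sh3] for the case where $C$ is the linear span of the poset $0<1<\dots<n$. This $C$ is free and has zero differential, and the complexes of morphisms are tensor powers of the bar resolution of $D$. That case suffices for the contractibility of the 2-operad of [Sh2]; see also [Sh4].

Our pairing of words comes from the usual contraction of the bar resolution. Pairing a basis element with the leading term of its differential is familiar from Gr\"obner bases and algebraic Morse theory [B], [Sk]. Our words generalize the standard form $a_0\,da_1\cdots da_k$ of noncommutative differential forms [CQ]. To prove their independence we let the category act on them, which is van der Waerden's trick [W]. No theorem from these papers is used.

\subsection{}
Sections 1 and 2 recall the constructions of [Sh1], with the short verifications they require. Theorem \ref{intro} is restated there as Theorem \ref{main}. Section 3 contains the whole computation of the homotopy type. Section 4 treats cofibrancy and the consequences for $\Hot$.

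\section{\sc Coherent natural transformations}

\subsection{\sc Notations}
The field $\k$ is arbitrary, all categories and functors are $\k$-linear, and differentials have degree $1$. A dg functor is a {\it quasi-equivalence} if it induces quasi-isomorphisms on the complexes of morphisms and an equivalence on $H^0$.

A chain $y_0\xrightarrow{g_1}\cdots\xrightarrow{g_n}y_n$ of homogeneous morphisms of a dg category $D$ is called a {\it string} and is written $w=[g_n|\dots|g_1]$. It has length $\ell(w)=n$ and degree $|w|=\sum|g_i|-n$. There is an empty string $[\,]$ at each object. The concatenation of strings is written $uv$.

\subsection{\sc The definition}
Let $E$ be a graded category and $F,G\colon D\to E$ graded functors. A {\it cochain} $\Psi\colon F\Rightarrow G$ assigns to each string $w$ a morphism $\Psi(w)\in E(Fy_0,Gy_n)$ of degree $|\Psi|+|w|$. It is required to be multilinear in the entries of $w$, and to vanish if one of them is an identity. Cochains are composed by the associative product
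$$
(\Phi\cup\Psi)(w)=\sum_{w=uv}(-1)^{|\Psi||u|}\,\Phi(u)\Psi(v).
$$
The unit $1$ is the identity on empty strings and zero on the others.

Recall the bar differential
$$
bw=-\sum_{w=u[g]v}(-1)^{|u|}u[dg]v+\sum_{w=u[g|g']v}(-1)^{|u|+|g|}u[gg']v .
$$
Put $\tau_F([g])=F(g)$, and $\tau_F(w)=0$ if $\ell(w)\ne1$. The formula for $\cup$ makes sense for $\tau_F$ too, and we set
\begin{equation}\label{partial}
\partial\Psi=\tau_G\cup\Psi-(-1)^{|\Psi|}\big(\Psi\cup\tau_F+\Psi\circ b\big).
\end{equation}
This is a cochain, since on a string containing an identity the surviving terms cancel in pairs. The operator $\partial$ is a derivation of $\cup$.

Suppose $E$ has a derivation $d$ of degree $1$, and $F,G$ commute with $d$. Put $\delta\Psi=d\circ\Psi+\partial\Psi$. The identities $b^2=0$ and $d\circ\tau_F+\tau_F\circ b+\tau_F\cup\tau_F=0$ give
\begin{equation}\label{square}
\delta^2\Psi=d^2\circ\Psi .
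\end{equation}
So for a dg category $E$ we get a dg category $\Coh_\dg(D,E)$. Its objects are the dg functors $D\to E$, and its morphisms are the cochains, with the differential $\delta$. These are the normalized Hochschild cochains, or {\it coherent natural transformations}.

\section{\sc The twisted tensor product}

\subsection{\sc The definition}
The graded category $C\sotimes D$ has as objects the pairs $(x,y)\in\Ob(C)\times\Ob(D)$. It is generated by morphisms
$$
\id_x\otimes g\colon (x,y)\to(x,y'),\qquad \varepsilon(f;w)\colon (x,y_0)\to(x',y_n)
$$
of degrees $|g|$ and $|f|+|w|$. Here $g\colon y\to y'$ is in $D$, $f\colon x\to x'$ is in $C$, and $w$ is a possibly empty string from $y_0$ to $y_n$. The generator $\varepsilon(f;[\,])$ is the morphism $f\otimes\id_{y_0}$ of [Sh1]. We abbreviate it to $f$, and $\id_x\otimes g$ to $g$. The relations of [Sh1, Sect.~2.1] can be grouped as follows:
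\begin{itemize}
\item[$(R_1)$] $g\mapsto\id_x\otimes g$ is a graded functor $\iota_x\colon D\to C\sotimes D$;
\item[$(R_2)$] $w\mapsto\varepsilon(f;w)$ is a cochain $\varepsilon_f\colon\iota_x\Rightarrow\iota_{x'}$, which depends linearly on $f$;
\item[$(R_3)$] $\varepsilon_{\id}=1$;
\item[$(R_4)$] $\varepsilon_{ff'}=\varepsilon_f\cup\varepsilon_{f'}$.
\end{itemize}
The differential is given on generators by
\begin{equation}\label{diff}
d(\id_x\otimes g)=\id_x\otimes dg,\qquad d\circ\varepsilon_f=\varepsilon_{df}-\partial\varepsilon_f .
\end{equation}
The second formula says that $\delta\varepsilon_f=\varepsilon_{df}$.

\begin{lemma}
Formulas \eqref{diff} make $C\sotimes D$ a dg category.
\end{lemma}
\begin{proof}
They define a derivation modulo $(R_1)$--$(R_3)$, because $\partial$ preserves cochains and $\partial1=0$. As $\delta$ is a derivation of $\cup$, the cochain $r(f,f')=\varepsilon_{ff'}-\varepsilon_f\cup\varepsilon_{f'}$ satisfies
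$$
d\circ r(f,f')=r(df,f')+(-1)^{|f|}r(f,df')-\partial r(f,f').
$$
Hence $d$ preserves the ideal generated by $(R_4)$. By \eqref{square}, $d^2\circ\varepsilon_f=\varepsilon_{d^2f}=0$.
\end{proof}

Explicitly, $d\varepsilon(f;[\,])=\varepsilon(df;[\,])$, and for $n\ge1$
\begin{equation}\label{shape}
\begin{aligned}
d\varepsilon(f;[g_n|\dots|g_1])={}&\pm g_n\,\varepsilon(f;[g_{n-1}|\dots|g_1])\pm\varepsilon(f;[g_n|\dots|g_2])\,g_1\\
&+(\text{a linear combination of single generators}).
\end{aligned}
\end{equation}
Our signs in $d$ follow the Koszul rule, and some differ from those printed in [Sh1]. Section 3 uses only the form of \eqref{shape}, whatever the signs.

\subsection{\sc The adjunction}
\begin{theorem}[{[Sh1, Th.~2.2]}]\label{adj}
There is a natural bijection
$$
\Fun_\dg(C\sotimes D,E)\simeq\Fun_\dg(C,\Coh_\dg(D,E))
$$
between sets of dg functors.
\end{theorem}
\begin{proof}
By $(R_1)$--$(R_4)$, a graded functor $C\sotimes D\to E$ amounts to graded functors $F_x\colon D\to E$ and cochains $\Psi_f\colon F_x\Rightarrow F_{x'}$ of degree $|f|$, linear in $f\colon x\to x'$, such that
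\begin{equation}\label{rep}
\Psi_{\id}=1,\qquad \Psi_{ff'}=\Psi_f\cup\Psi_{f'}.
\end{equation}
By \eqref{diff}, it commutes with $d$ exactly when all $F_x$ are dg functors and $\delta\Psi_f=\Psi_{df}$. These are the data of a dg functor $C\to\Coh_\dg(D,E)$.
\end{proof}

The projection $p\colon C\sotimes D\to C\otimes D$ corresponds to $F_x=\id_x\otimes-$ and to the cochains $\Psi_f$ equal to $f\otimes\id$ on empty strings and to zero on the others. It is the identity on objects, and $p(fg)=f\otimes g$.

\subsection{\sc The homotopy type of $C\sotimes D$}
\begin{theorem}\label{main}
Let $C,D$ be small dg categories over $\k$.
\begin{itemize}
\item[(i)] The dg functor $p$ is a quasi-equivalence. In particular, $C\sotimes D\simeq C\otimes D$ in $\Hot$.
\item[(ii)] If $C$ and $D$ are cofibrant, so is $C\sotimes D$.
\end{itemize}
\end{theorem}

\section{\sc A proof of Theorem \ref{main}(i)}

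\subsection{\sc Normal words}
An object of $C$ or $D$ whose identity is zero contributes only zero objects to both products, and does not affect the other complexes of morphisms. We discard such objects. Choose a homogeneous basis in each space of morphisms of $C$ and of $D$, so that the identities are basis morphisms. No compatibility with the differentials or the compositions is required.

A {\it letter} is a generator $g$ or $\varepsilon(f;w)$ in which $f$, $g$ and the entries of $w$ are non-identity basis morphisms. There are three kinds: the {\it $D$-letters} $g$, the {\it $C$-letters} $f=\varepsilon(f;[\,])$, and the {\it higher letters} $\varepsilon(f;w)$ with $\ell(w)\ge1$. A {\it word} is a finite composable sequence of letters, written in the order of composition. There is an empty word at each object, and an identity written as a factor of a word is understood to be omitted. The words span $C\sotimes D$.

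Call a word {\it normal} if it has no two adjacent letters of the form
\begin{equation}\label{bad}
g\,g'\qquad\text{or}\qquad \varepsilon(f;w)\,f'\quad(\ell(w)\ge0).
\end{equation}
Give the letter $\varepsilon(f;w)$ the weight $\ell(w)$, and each $D$-letter the weight $\infty$. One word is {\it smaller} than another if it has fewer letters, or if it has equally many and its sequence of weights, read from the left, is lexicographically smaller. This partial order is preserved by concatenation on either side, and has no infinite descending chains.

\begin{klemma}\label{key}
The normal words with a given source and target form a basis of the corresponding space of morphisms of $C\sotimes D$. Every other word is a linear combination of smaller normal words.
\end{klemma}

\subsection{\sc Theorem \ref{main}(i) follows from Key-Lemma \ref{key}}
For a higher letter $e=\varepsilon(f;[g]w)$, let $e^+$ be the two-letter word $g\,\varepsilon(f;w)$. In \eqref{shape} the first term begins with a letter of weight $\infty$, the second begins with a letter of finite weight, and the others are shorter. Therefore
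\begin{equation}\label{lead}
de=\pm e^++(\text{smaller words}).
\end{equation}

In a normal word, group each $D$-letter with its right neighbour, if it has one. Each such pair is $e^+$ for a unique $e$. By \eqref{bad}, the letters left over are higher letters, except possibly for a $C$-letter at the left end and a $D$-letter at the right end. Thus a normal word has a unique expression
\begin{equation}\label{blocks}
m=f\,z_1\cdots z_k\,g,\qquad k\ge0,\quad z_i\in\{e_i,e_i^+\},
\end{equation}
where the $e_i$ are higher letters and $f,g$ are basis morphisms, possibly identities. Conversely, every word \eqref{blocks} is normal.

Let $K_e$ be the contractible complex with basis $\langle e\rangle,\langle e^+\rangle$, in degrees $|e|,|e|+1$, and with $d\langle e\rangle=\langle e^+\rangle$. Fix objects $(x,y)$ and $(x',y')$, and consider the complexes
$$
M_0=C(x,x')\otimes D(y,y'),\qquad
M_1=\bigoplus C(x'',x')\otimes K_{e_1}\otimes\dots\otimes K_{e_k}\otimes D(y,y'').
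$$
The sum is over all $x'',y''$ and all non-empty words $e_1\cdots e_k\colon(x,y'')\to(x'',y')$ in higher letters. Each summand has a contractible tensor factor, so $M_1$ is contractible. Send $\langle e\rangle$ to $e$ and $\langle e^+\rangle$ to $de$, and compose the factors. By the Leibniz rule this gives a map of complexes
$$
\mu\colon M_0\oplus M_1\to(C\sotimes D)\big((x,y),(x',y')\big).
$$

By \eqref{blocks}, the source of $\mu$ has a basis $\langle m\rangle=f\otimes\langle z_1\rangle\otimes\dots\otimes\langle z_k\rangle\otimes g$ indexed by the normal words $m$. By \eqref{lead} and Key-Lemma \ref{key},
$$
\mu\langle m\rangle=\pm m+(\text{smaller normal words}).
$$
Hence $\mu$ is an isomorphism. Indeed, it is surjective by induction on the order, and it is injective because a maximal word in a finite linear combination cannot cancel. For dg algebras this is \eqref{split}.

It follows that $\mu|_{M_0}$ is a quasi-isomorphism. Since $p\circ\mu|_{M_0}$ is the identity, $p$ is a quasi-isomorphism on each complex of morphisms. It is also bijective on objects, so it is a quasi-equivalence.\qed

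\subsection{\sc A proof of Key-Lemma \ref{key}}
{\it Step 1. Normal words span.}
By $(R_1)$, $gg'$ is a combination of words with at most one letter. By $(R_4)$,
$$
\varepsilon(f;w)\,f'=\pm\varepsilon(ff';w)+\sum_{w=uv,\ \ell(u)<\ell(w)}\pm\,\varepsilon(f;u)\,\varepsilon(f';v).
$$
So both words \eqref{bad} are combinations of smaller words. By induction on the order, every word which is not normal is a combination of smaller normal words.

\medskip
\noindent{\it Step 2. Normal words are independent.}
Let $N(x,y)$ be the graded vector space with a formal basis consisting of all normal words with target $(x,y)$. We make $C\sotimes D$ act on these spaces, by giving data \eqref{rep} with values in graded vector spaces.

The normal words are exactly the words $g\,t$, where $g$ is a basis morphism of $D$ and $t$ is a normal word with no $D$-letter at its left end. This expression is unique. So $N(x,-)$ is a free graded $D$-module on such words $t$, and we take it as $F_x$.

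In the same way, the normal words are exactly the words $f\,t$, where $f$ is a basis morphism of $C$ and $t$ is a normal word with no $C$-letter at its left end. So $N(-,y)$ is a free graded $C$-module. For $f\colon x\to x'$, let $\lambda_f\colon F_x\Rightarrow F_{x'}$ be the cochain equal to the action of $f$ on empty strings and to zero on the others. The cochains $\lambda_f$ satisfy \eqref{rep}.

Using the expression $f\,t$, define a cochain $\theta_x\colon F_x\Rightarrow F_x$ of degree $0$ by
$$
\theta_x(w)(f\,t)=(-1)^{|f||w|}\,\varepsilon(f;w)\,t .
$$
Here $w$ is a string of non-identity basis morphisms, and $\varepsilon(\id;w)$ is read according to $(R_3)$. Up to sign, the right-hand side is a normal word or zero. The cochain $1-\theta_x$ vanishes on empty strings, so $\theta_x$ has the inverse $\sum_{j\ge0}(1-\theta_x)^{\cup j}$, the sum being finite on each string. Put
$$
\Psi_f=\theta_{x'}\cup\lambda_f\cup\theta_x^{-1}.
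$$
Conjugation preserves \eqref{rep}. Hence $(F_x,\Psi_f)$ is an action of the graded category $C\sotimes D$.

Let $t$ be a normal word with no $C$-letter at its left end. Then $t=\id\cdot t$ is killed by $(1-\theta_x)(v)$ for every $v$, and therefore by $\theta_x^{-1}(v)$ for every non-empty $v$. Thus, for a letter $\varepsilon(f;w)$,
$$
\Psi_f(w)(t)=(-1)^{|f||w|}\,\theta_{x'}(w)(f\,t)=\varepsilon(f;w)\,t .
$$
Together with the definition of $F_x$, this shows that a letter $a$ sends a normal word $t$ to the word $a\,t$ whenever $a\,t$ is normal. Consequently a normal word $m$, acting on the empty word at its source, gives the basis vector $m$. So the normal words are linearly independent in $C\sotimes D$.\qed

\section{\sc A proof of Theorem \ref{main}(ii)}

\subsection{\sc Reminder on the closed model structure}
By [Tab], small dg categories form a closed model category in which the weak equivalences are the quasi-equivalences and every object is fibrant. Its homotopy category is $\Hot$. The acyclic fibrations are the dg functors which are surjective on objects and are surjective quasi-isomorphisms on all complexes of morphisms. The cofibrations are the dg functors with the left lifting property with respect to these.

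\subsection{\sc Cofibrancy}
\begin{lemma}\label{lift}
If $D$ is cofibrant, then $\Coh_\dg(D,-)$ preserves acyclic fibrations.
\end{lemma}
\begin{proof}
Let $q\colon E\to E'$ be an acyclic fibration. The induced dg functor $q_*$ is surjective on objects because $D$ is cofibrant. It is surjective on cochains because surjections of graded vector spaces split.

Its kernel on a complex of morphisms consists of the cochains with values in $\ker q$. It is a product $\prod_{n\ge0}L_n$, indexed by the length of strings. The differential $\delta$ is the sum of the Hom differential of each $L_n$ and a term raising $n$ by one. Each $L_n$ is acyclic, being a product of Hom complexes into acyclic complexes of vector spaces. So if a cocycle vanishes in lengths less than $n$, subtracting $\delta\Phi_n$ for a suitable $\Phi_n\in L_n$ makes it vanish in length $n$ as well. Doing this for $n=0,1,\dots$ expresses any cocycle as $\delta(\Phi_0,\Phi_1,\dots)$. Hence the kernel is acyclic.
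\end{proof}

By Lemma \ref{lift} and Theorem \ref{adj}, the functor $-\sotimes D$ preserves cofibrations when $D$ is cofibrant. Applying it to $\varnothing\to C$ proves Theorem \ref{main}(ii).\qed

\subsection{\sc The adjunction in the homotopy category}
The two main intermediate statements of [Sh1] now follow formally. The first contains To\"en's theorem that $\Hot$ has internal Homs [To], in the case of a field. The second contains [Sh1, Th.~0.3].

\begin{coroll}\label{cor}
Let $C,D,E$ be small dg categories, with $D$ cofibrant.
\begin{itemize}
\item[(i)] There are natural bijections
$$
\Hot(C\otimes D,E)\simeq\Hot(C\sotimes D,E)\simeq\Hot(C,\Coh_\dg(D,E)).
$$
\item[(ii)] The functor $\Coh_\dg(D,-)$ takes any path object of $E$ to a path object of $\Coh_\dg(D,E)$.
\end{itemize}
\end{coroll}
\begin{proof}
Over a field, $-\otimes D$ preserves quasi-equivalences. By Theorem \ref{main}(i), so does $-\sotimes D$. It also preserves cofibrations, so the adjunction of Theorem \ref{adj} is a Quillen adjunction. Its right adjoint therefore preserves products, fibrations, and weak equivalences between fibrant objects [Ho, Lemma 1.1.12]. All objects are fibrant, and (ii) follows. Both adjoints preserve all weak equivalences, so the adjunction passes to $\Hot$. With Theorem \ref{main}(i), this gives (i).
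\end{proof}

\end{document}
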